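\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\O{\Omega}
\def\p{\partial}
\def\n{\nabla}
\def\R{\mathbb R}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp Minkowski inequalities for capacity and area]
{Sharp Minkowski inequalities for anisotropic $p$-capacity and for area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that the total $L^r$ anisotropic mean curvature controls the anisotropic $p$-capacity of every smooth bounded open set in $\R^n$, with the constant of the Wulff ball, exactly when $r\ge\max\{1,p-1\}$. We then replace the capacity by the area of the boundary. In $\R^3$ we prove the sharp anisotropic Minkowski inequality for all closed immersed surfaces. For the Euclidean norm and $n\ge4$, we prove the sharp Minkowski inequality for all $2$-convex domains, and its $L^r$ version for all domains when $r\ge r_n$, where $r_n<2$ and $r_n\to1$.
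\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge3$, and write $m=n-1$ and $\omega=|\mathbb S^m|$. For a bounded convex domain $\O\subset\R^n$ with smooth boundary and mean curvature $H$, Minkowski's inequality reads
\begin{equation}\label{mink}
\frac1\omega\int_{\p\O}\frac Hm\,d\sigma\ge\Big(\frac{|\p\O|}{\omega}\Big)^{\frac{m-1}m}.
\end{equation}
It is a long-standing question whether $H\ge0$ can replace convexity. The answer is yes for star-shaped domains, by Guan-Li \cite{GL}, and for outward minimising ones, by Huisken (see \cite{FS}). Chang-Wang \cite{CW} obtained \eqref{mink} with a non-sharp constant for $2$-convex domains, meaning that $\p\O$ has nonnegative mean and scalar curvature. For arbitrary domains, Agostiniani-Fogagnolo-Mazzieri \cite{AFM} bounded $\int|H|^p$ from below by the $p$-capacity, and $\int|H|$ by the least area enclosing $\O$. Very recently the case $n=3$ was settled: by Fogagnolo-Mazzieri \cite{FM}, Li-Li \cite{LL} and the preprint \cite{MW}, \eqref{mink} holds with $|H|$ for all embedded surfaces.

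Our starting point is the anisotropic theory of Xia-Yin \cite{XY}. Let $F$ be a Minkowski norm, $W$ its closed unit Wulff ball and $\kappa=n|W|$. We write $H_F$ for the anisotropic mean curvature, $d\sigma_F=F(\nu)d\sigma$ and $|\Sigma|_F=\int_\Sigma d\sigma_F$. For $1<p<n$, let $\rho_p=\rho_p(\O)$ be the radius of the Wulff ball with the same anisotropic $p$-capacity as $\O$:
\[
{\rm Cap}_{F,p}(\O)=\inf\Big\{\int F^p(\n\phi):\phi\in C_c^\infty(\R^n),\ \phi\ge1\text{ on }\O\Big\}
=\kappa\Big(\frac{n-p}{p-1}\Big)^{p-1}\rho_p^{\,n-p}.
\]
The main theorem of \cite{XY} is the case $r=p$ of
\begin{equation}\label{cap}
\frac1\kappa\int_{\p\O}\Big|\frac{H_F}m\Big|^r d\sigma_F\ge\rho_p(\O)^{m-r},
\end{equation}
which is proved there for all $r\ge p-1+\frac{n-p}{n-1}$. This threshold is strictly larger than both $1$ and $p-1$. Our first result gives the optimal range.

\begin{theorem}\label{thm:cap}
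Let $1<p<n$ and $r\ge\max\{1,p-1\}$. Then \eqref{cap} holds for every bounded open set $\O\subset\R^n$ with smooth boundary, even with $H_F^+=\max\{H_F,0\}$ in place of $|H_F|$. If $\p\O$ is connected, equality holds exactly for Wulff balls.

If $0<r<\max\{1,p-1\}$, then the ratio of the left side of \eqref{cap} to the right side can be arbitrarily small.
\end{theorem}

Exponents below the threshold of \cite{XY} had been reached under geometric hypotheses. See Freire-Schwartz \cite{FS} for outward minimising sets with $F=|\cdot|$, $p=2$, $r=1$, and Xiao \cite{Xiao} and Li-Xiong \cite{LX} for star-shaped mean convex sets.

Capacity does not see the area hidden in the folds of $\p\O$. The inequality which does is
\begin{equation}\label{area}
\frac1\kappa\int_\Sigma\Big|\frac{H_F}m\Big|^r d\sigma_F\ge\Big(\frac{|\Sigma|_F}\kappa\Big)^{\frac{m-r}m}.
\end{equation}
By H\"older's inequality, \eqref{area} for one exponent implies it for all larger ones. The case $r=m$ is the anisotropic Willmore inequality of \cite{XY}, and the goal is $r=1$. We reach it in $\R^3$ for every $F$.

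\begin{theorem}\label{thm:3d}
Let $n=3$. Then \eqref{area} holds for every $r\ge1$ and every smooth closed immersed surface $\Sigma$. In particular,
\[
\Big(\int_\Sigma|H_F|\,d\sigma_F\Big)^2\ge4\kappa\,|\Sigma|_F .
\]
Equality holds exactly when $\Sigma$ bounds a Wulff ball.
\end{theorem}

Thus the anisotropic Minkowski inequality holds for all $F$-mean convex domains in $\R^3$. It was known for star-shaped ones \cite{Xia} and for outward $F$-minimising ones \cite{XY}.

In higher dimensions we have two results for the Euclidean norm. Let $\eta_4=1$, and for $n\ge5$ let $\eta_n\in(0,1)$ solve $\eta(1+\eta/3)^{n-2}=2$. Put
\[
r_n=\frac{2n-2}{2n-1}(2n)^{\frac1{n-1}} .
\]
Then $1<r_n<2$ and $r_4=12/7$. Both $\eta_n$ and $r_n-1$ are $O(\frac{\log n}n)$.

\begin{theorem}\label{thm:L1}
Let $\O\subset\R^n$ $(n\ge4)$ be a bounded open set with smooth boundary and principal curvatures $\lambda_1,\dots,\lambda_m$. Then
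\begin{equation}\label{L1}
\frac1{m\omega}\int_{\p\O}\max\big\{|H|,\ \eta_n\max_i|\lambda_i|\big\}\,d\sigma\ge\Big(\frac{|\p\O|}\omega\Big)^{\frac{m-1}m},
\end{equation}
with equality exactly for round balls.
\end{theorem}

The integrand is at most $\sum|\lambda_i|$, for which Glaudo \cite{Gl} proved the inequality on $C^1$-small perturbations of a ball. Since $2$-convexity gives $\sum\lambda_i^2\le H^2$, we obtain the sharp form of the inequality of Chang-Wang.

\begin{corollary}
Let $n\ge4$. The Minkowski inequality \eqref{mink} holds whenever $H\ge\eta_n\max_i|\lambda_i|$ on $\p\O$, and in particular for every smooth bounded $2$-convex domain. Equality holds only for round balls.
\end{corollary}

\begin{theorem}\label{thm:Lr}
Let $n\ge4$, $F=|\cdot|$ and $r\ge r_n$. Then \eqref{area} holds for the boundary of every smooth bounded open set, with equality exactly for round balls.
\end{theorem}

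The case $r\ge2$ also follows from the recent sharp $L^2$ Michael-Simon inequality of Case-Mengesha \cite{CM}.

\begin{remark}
We do not prove \eqref{area} with $r=1$ when $n\ge4$. This remains open even for Euclidean mean convex domains. The Euclidean statement would correspond to $\eta_n=0$ or $r_n=1$.
\end{remark}

Let us say where the ideas come from. Theorem \ref{thm:cap} combines the test functions of Bray-Miao \cite{BM}, Moser's approximation of inverse mean curvature flow \cite{Mo}, and the differential inequality of \cite{XY}. For Theorem \ref{thm:3d} we follow \cite{FM,MW} in estimating hidden area by a dilation. Those papers rely on the Euclidean mean width estimate of Topping \cite{To}, which comes from Crofton's formula; see Miura \cite{Mi} for immersions. We use instead a concavity property of parallel sets and the Alexandrov-Fenchel inequality. Theorems \ref{thm:L1} and \ref{thm:Lr} use the ABP method of Cabr\'e \cite{Ca} and Brendle \cite{Br}. The new ingredients in Theorem \ref{thm:L1} are an equation with flux $\arcsin|\n\psi|$ and an estimate for the area where inward rays leave $\O$.

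Section \ref{s2} fixes notation and proves a rigidity lemma. Theorem \ref{thm:cap} is proved in Section \ref{s3}, Theorem \ref{thm:3d} in Section \ref{s4}, and Theorems \ref{thm:L1} and \ref{thm:Lr} in Section \ref{s5}. These three sections are independent.

\section{Preliminaries}\label{s2}

\subsection{Anisotropic area and curvature}
A Minkowski norm is an even norm $F$, smooth away from $0$, with $\n^2(F^2)>0$. With $F^o$ the dual norm, $W=\{F^o\le1\}$ has support function $F$. On a hypersurface with unit normal $\nu$, put $\nu_F=F_\xi(\nu)$. The anisotropic principal curvatures $\lambda_i$ are the eigenvalues of the diagonalisable map $d\nu_F$. We set $H_F=\sum\lambda_i$ and $\sigma_2=\sum_{i<j}\lambda_i\lambda_j$. Reversing $\nu$ changes the sign of each $\lambda_i$. Newton's inequality
\begin{equation}\label{newton}
2\sigma_2\le\tfrac{m-1}mH_F^2
\end{equation}
is an equality exactly at umbilical points, where all $\lambda_i$ agree. A closed connected umbilical hypersurface bounds a Wulff ball.

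Under a variation with velocity $Y$ we have (see \cite{Xia})
\begin{equation}\label{var}
\delta|\Sigma|_F=\int_\Sigma H_F\<Y,\nu\>d\sigma,\qquad
\delta\int_\Sigma H_F\,d\sigma_F=\int_\Sigma2\sigma_2\<Y,\nu\>d\sigma .
\end{equation}
The first formula with $Y=x$ gives, for closed $C^{1,1}$ hypersurfaces,
\begin{equation}\label{dil}
\int_\Sigma H_F\<x,\nu\>d\sigma=m|\Sigma|_F .
\end{equation}

The anisotropic perimeter $P_F$ of bounded sets is lower semicontinuous and does not increase under intersection with a convex set. It also satisfies $P_F(E\cup G)+P_F(E\cap G)\le P_F(E)+P_F(G)$. See \cite{Ma}.

\subsection{A rigidity lemma}

\begin{lemma}\label{rigid}
Let $0\le\eta\le1$ and $\mathcal M(\Sigma)=\int_\Sigma\max\{|H_F|,\eta\max_i|\lambda_i|\}\,d\sigma_F$. If a closed connected hypersurface minimises $\mathcal M(\Sigma)|\Sigma|_F^{-(m-1)/m}$ among its small smooth perturbations, then it bounds a Wulff ball.
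\end{lemma}

\begin{proof}
The open set $U=\{|H_F|>\eta\max_i|\lambda_i|\}$ contains the points where $F^o$ is largest. Orient $U$ so that $H_F>0$, and put $c=\mathcal M(\Sigma)/|\Sigma|_F>0$. Variations supported in $U$ give $2\sigma_2=\frac{m-1}mcH_F$ there, by \eqref{var}. With \eqref{newton} we get
\[
H_F\ge c,\qquad\sum\lambda_i^2\le H_F^2-\tfrac{m-1}mc^2\qquad\text{on }U.
\]
Hence $U$ is closed, and so $U=\Sigma$. Now $c$ is the mean value of $H_F$. Therefore $H_F\equiv c$, and equality holds in \eqref{newton} everywhere.
\end{proof}

\section{Monotonicity and the optimal range of exponents}\label{s3}

Filling the bounded components of $\R^n\setminus\bar\O$ preserves the capacity and removes part of the boundary. So we assume that $\R^n\setminus\bar\O$ is connected.

\subsection{Monotonicity}
Let $1<q<n$ and let $u$ be the anisotropic $q$-capacitary potential. Thus $Z=F^{q-1}(\n u)F_\xi(\n u)$ is divergence free outside $\bar\O$, $u=1$ on $\p\O$, and $u\to0$ at infinity. Put
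\[
\gamma=\frac{n-q}{q-1},\qquad v=u^{-1/\gamma},\qquad g=F(\n v),\qquad\mathcal A=\n^2\big(\tfrac1qF^q\big)(\n u).
\]
We use two facts from \cite[Sections 3 and 4]{XY}.
\begin{itemize}
\item[(a)] The function $u$ is positive and $C^1$, and it is smooth where $\n u\ne0$. This includes a neighbourhood of $\p\O$, up to the boundary. The flux of $-Z$ through $\p\O$ is ${\rm Cap}_{F,q}(\O)$, and $g\to1/\rho_q$ at infinity.
\item[(b)] If $\beta\ge\frac{n-q}{n-1}$, then $\dv(u^2\mathcal A\n g^\beta)\ge0$ where $\n u\neq0$. At a point of equality, the level set of $u$ is umbilical.
\end{itemize}
The field in (b) is a negative multiple of the field $X$ of \cite{XY}, taken with parameters $(q,1+\frac\beta{q-1})$.

The equation for $u$ is $\dv(v^{-m}g^{q-1}F_\xi(\n v))=0$. On regular level sets it becomes
\begin{equation}\label{level}
(q-1)\<\n g,\nu_F\>=g\Big(\frac{mg}v-H_F\Big).
\end{equation}
On $\Sigma_t=\{v=t,\ \n v\ne0\}$ let $d\mu_t=t^{-m}g^{q-1}d\sigma_F=-\gamma^{1-q}\<Z,\nu\>d\sigma$. Testing the equation with functions of $u$ and using the co-area formula gives
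\begin{equation}\label{flux}
\mu_t(\Sigma_t)=\kappa\rho_q^{\,n-q}\qquad\text{for a.e. }t>1.
\end{equation}
We need monotonicity at every level, including the critical ones. For the isotropic analogue see \cite{BFM}.

\begin{lemma}\label{mono}
Let $\beta\ge\frac{n-q}{n-1}$. Then $U(t)=\int_{\Sigma_t}g^\beta d\mu_t$ is non-increasing on $[1,\infty)$, and
\[
\kappa\rho_q^{\,n-q-\beta}\le U(t)\le\int_{\p\O}\Big(\frac{H_F^+}m\Big)^{\beta+q-1}d\sigma_F .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, convex, non-decreasing and zero near $0$. Then $w=\chi(g^\beta)$ is smooth and vanishes near the critical set. By (b), $\dv(u^2\mathcal A\n w)\ge0$ everywhere. Regard $U_\chi=\int_{\Sigma_t}w\,d\mu_t$ as a smooth function of $\tau=t^\gamma=1/u$. Since $\dv Z=0$ and $\mathcal A\n u=(q-1)Z$,
\begin{equation}\label{deriv}
(q-1)\gamma^{q-1}\frac{dU_\chi}{d\tau}=\int_{\Sigma_t}\<u^2\mathcal A\n w,\nu\>d\sigma .
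\end{equation}
By the divergence theorem, $U_\chi$ is convex in $\tau$. It is bounded by (a) and \eqref{flux}, so it is non-increasing. Letting $\chi$ increase to the identity shows that $U$ is non-increasing. Its limit at infinity is $\kappa\rho_q^{n-q-\beta}$.

Near $t=1$, \eqref{deriv} also holds with $w=g^\beta$. So $U'(1)\le0$ and \eqref{level} give
\[
U(1)=\int_{\p\O}g^{\beta+q-1}d\sigma_F\le\int_{\p\O}g^{\beta+q-2}\,\frac{H_F^+}m\,d\sigma_F .
\]
As $\beta+q-1>1$, H\"older's inequality gives the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cap}}

\noindent{\bf Step 1.} \emph{The inequality.}
If $r\ge m$, apply Lemma \ref{mono} with $q=p$ and $\beta=r-p+1$.

Let $r<m$. Take $1<q<\min\{p,n-r\}$ and $\beta=r$, and define $R_q$ by
\[
\kappa R_q^{\,n-q-r}=\int_{\p\O}(H_F^+/m)^{r+q-1}d\sigma_F .
\]
By Lemma \ref{mono}, $\rho_q\le R_q$ and $U(t)\le\kappa R_q^{n-q-r}$. Since $0<p-q\le r$, H\"older's inequality and \eqref{flux} give
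\[
\int_{\Sigma_t}g^{p-q}d\mu_t\le\kappa R_q^{\,n-p}\qquad\text{for a.e. }t.
\]
Let $b=\frac{n-p}{p-1}$ and $\phi_q=v^{-b}$, extended by $1$ on $\O$. This function is Lipschitz and tends to $0$ at infinity, so it may be used to test the capacity. The co-area formula yields
\begin{equation}\label{test}
{\rm Cap}_{F,p}(\O)\le\int F^p(\n\phi_q)=b^p\int_1^\infty t^{-b-1}\int_{\Sigma_t}g^{p-q}d\mu_t\,dt\le\kappa b^{p-1}R_q^{\,n-p}.
\end{equation}
Thus $\rho_p\le R_q$. Letting $q\to1$ proves the inequality.

\smallskip
\noindent{\bf Step 2.} \emph{Equality.}
Suppose that equality holds. We claim that, for the $p$-capacitary potential and some admissible $\beta$, the flux of $u^2\mathcal A\n g^\beta$ through the level sets near $\p\O$ vanishes. Then (b) shows that $\p\O$ is umbilical, as required.

If $r\ge m$, then $U$ is constant and the claim follows from \eqref{deriv}.

If $r<m$, then by \eqref{test} the family $\phi_q$ is minimising as $q\to1$. By uniform convexity it converges in $\dot W^{1,p}$ to the $p$-capacitary potential $u_p=v_p^{-b}$. For $q$ near $1$, the divergence free fields
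\[
v^{-m}g^{q-1}F_\xi(\n v)=-b^{1-q}v^{-(b+1)(p-q)}F^{q-1}(\n\phi_q)F_\xi(\n\phi_q)
\]
are bounded by $C(1+|\n\phi_q|)$. On a collar of $\p\O$ where $\n u_p\ne0$, a subsequence converges a.e., hence in $L^1$, to $v_p^{-m}F_\xi(\n v_p)$. So this field is divergence free, which means $H_F=mF(\n v_p)/v_p$ on the level sets. Now \eqref{level} with $q=p$ gives $\<\n g,\nu_F\>=0$ on the collar. Since $\mathcal A\nu$ is parallel to $\nu_F$, the claim follows.

\smallskip
\noindent{\bf Step 3.} \emph{Optimality.}
Let $r<1$. Take $\chi$ smooth and convex, vanishing exactly on $(-\infty,0]$, with $\chi(1)=1$. The smooth convex domains
\[
\O_\varepsilon=\Big\{\sum_i\chi\big((|x_i|-1)/\varepsilon\big)<1\Big\}
\]
decrease to a cube. Their boundaries are flat outside a set of area $O(\varepsilon)$, and $\int H_F\,d\sigma_F$ is bounded because it is a multiple of a mixed volume. By H\"older's inequality $\int H_F^r\,d\sigma_F\to0$, while $\rho_p$ stays away from $0$.

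Let $r<p-1$, and let $\O$ consist of $N$ unit Wulff balls lying in disjoint concentric balls of large radius $D$. The left side of \eqref{cap} is $N$. If a test function has mean at most $\frac12$ on each large ball, its energy is at least $cN$ by the Sobolev-Poincar\'e inequality. Otherwise its energy is at least $cD^{n-p}$ by the Sobolev inequality. So $\rho_p^{n-p}\ge cN$ for large $D$, with $c>0$ independent of $N$. Since $m-r>n-p$, we get $N/\rho_p^{m-r}\to0$ as $N\to\infty$. \qed

\begin{remark}
If $r<n-2$, the balls can be joined by tubes of radius $\varepsilon$ at a cost $O(\varepsilon^{n-2-r})$. So for $p\le n-1$ the range is also optimal among connected sets.
\end{remark}

\section{Anisotropic Minkowski inequality in $\R^3$}\label{s4}

In this section $n=3$. For a convex body $K$ we have
\[
P_F(K+sW)=P_F(K)+M(K)s+\kappa s^2,
\]
where $P_F(K)=3V(K,K,W)$, $M(K)=6V(K,W,W)$ and $V$ is the mixed volume. By the Alexandrov-Fenchel inequality, the equation
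\begin{equation}\label{root}
\kappa\rho^2-M(K)\rho+P_F(K)=0
\end{equation}
has real roots. Let $\rho=\rho(K)>0$ be the larger one.

\subsection{A bound for the circumradius}

\begin{lemma}\label{circ}
Some translate of $K$ is contained in $2\rho W$.
\end{lemma}

\begin{proof}
All convex bodies here have interior points. We use the Alexandrov-Fenchel inequality in the following form \cite[Chapter 7]{Sch}. For a convex body $C$, the bilinear form $V(\cdot,\cdot,C)$ on differences of support functions is negative semidefinite on the orthogonal complement of any convex body.

Fix a convex body $L$ and put $a=V(K,L,W)/V(W,L,W)$. For $C=W$, the difference $K'=K-aW$ is orthogonal to $L$. Hence $\kappa a^2-M(K)a+P_F(K)\le0$, and so $a\le\rho$.

Next write $(X,Y)=V(X,Y,L)$. Then $(K',W)=0$. Likewise write $L=a'W+L'$ with $(L',W)=0$ and $a'>0$. Since $(K,K)$ and $(L,L)$ are nonnegative,
\[
0\le-(K',K')\le a^2(W,W),\qquad0\le-(L',L')\le a'^2(W,W).
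\]
By Cauchy-Schwarz, $(K,L)=aa'(W,W)+(K',L')\le2aa'(W,W)=2a(W,L)$. In terms of the support function $h_K$ and the surface area measure $S_L$, this gives
\begin{equation}\label{SL}
\int_{\mathbb S^2}h_K\,dS_L\le2\rho\int_{\mathbb S^2}F\,dS_L\qquad\text{for every }L.
\end{equation}

We conclude as in Lutwak's containment theorem \cite{Lu}. Translate $K$ so that $K\subset RW$ with $R$ minimal. By minimality, the set $\{h_K=RF\}\subset\mathbb S^2$ carries a probability measure $\mu$ with barycentre $0$. By Minkowski's existence theorem, $\mu+\varepsilon\sigma=S_L$ for some $L$. Letting $\varepsilon\to0$ in \eqref{SL} gives $R\le2\rho$.
\end{proof}

\subsection{Minimising hulls of parallel sets}
Let $S$ be the image of a closed connected immersed surface and $K$ its convex hull. For $s>0$ put $O_s=S+s\,{\rm int}\,W$ and
\[
f(s)=\min\{P_F(E):E\supset O_s\text{ bounded}\}\le P_F(K+sW).
\]
By the direct method there is a minimiser $E_s\subset K+sW$.

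\begin{lemma}\label{reg}
Up to a null set, $E_s$ is open with connected $C^{1,1}$ boundary. Moreover, $H_F=0$ outside the contact set $\p E_s\cap\bar O_s$.
\end{lemma}

\begin{proof}
Let $B=x+s\,{\rm int}\,W$ and let $G$ be bounded of finite perimeter. The divergence theorem for $(y-x)/s$ gives $P_F(G\cap B)\ge\frac3s|G\cap B|$, with equality for $G=B$. Hence $P_F(G\cup B)\le P_F(G)+\frac3s|B\setminus G|$. Since $O_s$ is a countable union of such balls, iteration gives
\begin{equation}\label{almost}
P_F(E_s)\le P_F(G\cup O_s)\le P_F(G)+\tfrac3s|E_s\setminus G| .
\end{equation}
In $\R^3$, a set satisfying \eqref{almost} for all $G$ is equivalent to an open set with $C^{1,\alpha}$ boundary. Indeed, its blow-ups minimise $P_F$ and so are smooth by \cite{SSA}, and then the $\varepsilon$-regularity theorem for almost minimisers \cite{Bo,DS} applies at every boundary point.

The passage to $C^{1,1}$ is the usual argument for obstacle problems. Write $E_s$ locally as the subgraph of $w$. By \eqref{almost} and minimality, $0\le H_F\le3/s$ weakly, and $H_F=0$ off the contact set. So $w\in W^{2,k}$ for all $k<\infty$, and $-a_{ij}w_{ij}=H_F$ with elliptic H\"older coefficients. At a contact point $z$, a Wulff ball of radius $s$ touches from inside. Thus $w\ge\ell-C|\cdot-z|^2$, where $\ell$ is the tangent affine function. The Harnack inequality for $w-\ell+Cd^2$ on discs of radius $d$ about $z$ gives $|w-\ell|\le C'|\cdot-z|^2$. This bounds $\n^2w$ a.e. on the contact set. At a point at distance $d$ from the contact set, it bounds $\n^2w$ through the Schauder estimate on the disc of radius $d$.

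Finally, $O_s$ is connected. Deleting a component of $E_s$ that misses $O_s$, or filling a bounded component of the complement, would lower $P_F$. So $E_s$ and its complement are connected, and hence so is $\p E_s$.
\end{proof}

\begin{lemma}\label{conc}
The function $f(s)-\kappa s^2$ is concave, and $\int_{\p E_s}H_F\,d\sigma_F\ge M(K)$.
\end{lemma}

\begin{proof}
For small $|h|$, the map $y\mapsto y+h\nu_F$ takes the $C^{1,1}$ surface $\p E_s$ to the boundary of its outer or inner parallel set, which contains $O_{s+h}$. This map preserves the normal and has Jacobian $1+hH_F+h^2\sigma_2$. Changing variables by the Gauss map, and using that $\p E_s$ is connected,
\[
\int_{\p E_s}\sigma_2\,d\sigma_F=\kappa\deg\nu=\kappa\,(1-{\rm genus})\le\kappa .
\]
Therefore, for small $h$ of either sign,
\begin{equation}\label{support}
f(s+h)\le f(s)+h\int_{\p E_s}H_F\,d\sigma_F+\kappa h^2 .
\end{equation}
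The non-decreasing function $f$ is right continuous by \eqref{support}. It is left continuous by compactness and lower semicontinuity of $P_F$. So $f(s)-\kappa s^2$ is continuous and lies locally below a line through each point of its graph. It is therefore concave, with supergradient $\int_{\p E_s}H_F\,d\sigma_F-2\kappa s$.

Let $s$ be large, $z\in K$ and $F^o(y-z)\ge s/2$. There is $x\in S$ with $\<\n F^o(y-z),x-z\>\ge0$, and Taylor's formula gives $F^o(y-x)<F^o(y-z)+C/s$. Points with $F^o(y-z)<s/2$ clearly lie in $O_s$. Hence $O_s\supset K+(s-C/s)W$, and
\[
f(s)\ge P_F\big(K+(s-C/s)W\big)=\kappa s^2+M(K)s+O(1).
\]
So every supergradient of $f(s)-\kappa s^2$ is at least $M(K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3d}}
It suffices to take $r=1$. Since the square root is strictly subadditive, we may assume that $\Sigma$ is connected. By Lemma \ref{circ}, we may also assume $K\subset2\rho W$. Let $R\ge2\rho$ and
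\[
\theta_s(y,\nu)=F(\nu)-\frac{\<y,\nu\>}{R+s},
\]
which is nonnegative for $y\in\bar O_s$. By \eqref{dil} and Lemma \ref{conc},
\begin{equation}\label{lower}
\int_{\p E_s}H_F\,\theta_s\,d\sigma\ge M(K)-\frac{2P_F(K+sW)}{R+s}.
\end{equation}

Let $\hat\Sigma$ be the double cover of $\Sigma$ by its unit normals. For small $s$, $X_s(x,\nu)=x+sF_\xi(\nu)$ immerses $\hat\Sigma$ into $\bar O_s$, with normal $\nu$. Denote its anisotropic mean curvature by $H_s$ and its area element by $d\sigma_s$.

Let $y$ be a contact point, $\nu$ the normal of $E_s$ at $y$, and $x\in S$ a point with $F^o(y-x)=s$. Then $x$ minimises $F^o(y-\cdot)$ on $S$, and $x+sW$ touches $\p E_s$ at $y$. So $\nu$ is normal to $\Sigma$ at $x$, and $y=X_s(x,\nu)$. This sheet of $X_s$ touches $\p E_s$ from inside. Hence $H_F\le H_s$ at almost every contact point. By Lemma \ref{reg} and the area formula,
\[
\int_{\p E_s}H_F\,\theta_s\,d\sigma\le\int_{\hat\Sigma}H_s^+\,\theta_s(X_s,\nu)\,d\sigma_s .
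\]
Let $s\to0$ and add the contributions of $\nu$ and $-\nu$. The right side tends to
\[
\int_\Sigma\Big(|H_F|F(\nu)-\frac{H_F\<x,\nu\>}R\Big)d\sigma .
\]
With \eqref{dil} and \eqref{lower} we obtain
\begin{equation}\label{comp}
\int_\Sigma|H_F|\,d\sigma_F-\frac2R|\Sigma|_F\ge M(K)-\frac2RP_F(K).
\end{equation}
For $R=2\rho$, the right side equals $\kappa\rho$ by \eqref{root}. Thus
\[
\int_\Sigma|H_F|\,d\sigma_F\ge\frac{|\Sigma|_F}\rho+\kappa\rho\ge2\sqrt{\kappa|\Sigma|_F}.
\]
The equality case follows from Lemma \ref{rigid} with $\eta=0$. \qed

\begin{remark}
Letting $R\to\infty$ in \eqref{comp} gives $\int_\Sigma|H_F|\,d\sigma_F\ge M(K)$ for connected $\Sigma$. This is the anisotropic form of the mean width estimate of \cite{To,Mi}.
\end{remark}

\section{Minkowski inequalities in higher dimensions}\label{s5}

Now $F=|\cdot|$ and $m\ge3$. For Theorem \ref{thm:Lr} it suffices to take $r=r_n<m$. The right sides of \eqref{area} and \eqref{L1} are then strictly subadditive in the area. So we may treat each boundary component separately, and assume that $\Sigma=\p\O$ is connected.

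Let $A=d\nu$. For $\psi\in C^2(\Sigma)$ put $B_s=\n^2\psi+sA$. If $x$ minimises $\psi-\<\xi,\cdot\>$ on $\Sigma$, then
\begin{equation}\label{contact}
\xi=\n\psi(x)+s\nu(x)\quad\text{and}\quad B_s(x)\ge0,\qquad\text{where }s=\<\xi,\nu(x)\>.
\end{equation}

\subsection{Contact sets and inward rays}
Let $\psi$ be smooth and $\varrho>0$. On $D_\varrho=\{|\n\psi|<\varrho\}$ define
\[
s=\sqrt{\varrho^2-|\n\psi|^2},\qquad\xi_\pm=\n\psi\pm s\nu\in\varrho\,\mathbb S^m .
\]
Let $\Gamma_\pm$ be the Borel set of those $x\in D_\varrho$ which are the unique minimum point of $\psi-\<\xi_\pm(x),\cdot\>$ on $\Sigma$. A point may lie in both sets. The second estimate below compensates for counting it twice.

\begin{lemma}\label{rays}
For a.e. $\varrho>0$,
\[
\omega\varrho^{m-1}\le\sum_\pm\int_{\Gamma_\pm}\frac{\det B_{\pm s}}s\,d\sigma,\qquad
|\Gamma_+\cup\Gamma_-|+\int_{\Gamma_-}\frac s\varrho\,d\sigma\le|\Sigma| .
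\]
\end{lemma}

\begin{proof}
Let $x\in\Gamma_\pm$ and $\xi=\xi_\pm$. The orthogonal projection $\pi:T_x\Sigma\to\xi^\perp$ has Jacobian $s/\varrho$. The map $d\xi$ takes values in $\xi^\perp$, and $\<d\xi(v),\pi w\>=B_{\pm s}(v,w)$. So $d\xi=T\pi$, where $T\ge0$ is symmetric on $\xi^\perp$ and $\pi^*T\pi=B_{\pm s}$. In particular, $\xi_\pm$ has Jacobian $\frac\varrho s\det B_{\pm s}$.

The concave function $\xi\mapsto\min_\Sigma(\psi-\<\xi,\cdot\>)$ is differentiable a.e., and the minimum point is unique wherever it is differentiable. Also $\n\psi(\Sigma)$ is a null set in $\R^n$. Hence, for a.e. $\varrho$, the set $\xi_+(\Gamma_+)\cup\xi_-(\Gamma_-)$ has full measure in $\varrho\,\mathbb S^m$. The area formula gives the first estimate.

For the second, let $x\ne x'$ be the unique minimum points for $\xi,\xi'\in\varrho\,\mathbb S^m$. Adding the two minimality inequalities gives $\<\xi-\xi',x-x'\>>0$. If $x+\tau\xi=x'+\tau'\xi'$ with $\tau,\tau'\ge0$, this quantity would equal $-(\tau+\tau')(\varrho^2-\<\xi,\xi'\>)\le0$. So the two closed rays are disjoint. Consequently
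\[
\Psi(x,\tau)=x+\tau\xi_-(x)
\]
is injective on $\Gamma_-\times(0,\infty)$, and the image of this set misses $\Gamma_+\cup\Gamma_-$.

On $\Gamma_-\times(0,\infty)$ the Jacobian of $\Psi$ is $s\det(I+\tau T)>0$. So $\Psi^{-1}(\Sigma)$ is a smooth hypersurface near
\[
N=\Psi^{-1}(\Sigma)\cap\big(\Gamma_-\times(0,\infty)\big).
\]
Each ray $\Psi(x,\cdot)$ enters the bounded set $\O$ and must meet $\Sigma$ again. Thus ${\rm pr}(x,\tau)=x$ maps $N$ onto $\Gamma_-$. The component of $d\Psi(v,\dot\tau)$ in $\xi_-^\perp$ is $(I+\tau T)\pi v$. Hence, at points of $N$, the tangential Jacobians satisfy $J\Psi\ge\frac s\varrho J{\rm pr}$. By the area formula,
\[
|\Sigma\setminus(\Gamma_+\cup\Gamma_-)|\ge|\Psi(N)|=\int_NJ\Psi\ge\int_N\frac s\varrho\,J{\rm pr}\ge\int_{\Gamma_-}\frac s\varrho\,d\sigma .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:L1}}
Write $\eta=\eta_n$, and let $f\ge\max\{|H|,\eta\max_i|\lambda_i|\}$ be smooth. By approximation, it suffices to prove \eqref{L1} with $f$ as the integrand. Rescale $\Sigma$, with $f$ scaling as a curvature, so that $\int_\Sigma f=m|\Sigma|$. We must show that $|\Sigma|\ge\omega$.

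\smallskip
\noindent{\bf Step 1.} \emph{The equation.}
Fix $\delta\in(0,1)$. Choose a smooth odd function $a$ on $\R$, with $a'>0$ and $a'$ constant near infinity, such that
\[
a(z)=(1-\eta)z+\eta\arcsin z\qquad\text{for }|z|\le1-\delta .
\]
Since $m-f$ has mean zero, the equation
\begin{equation}\label{pde}
\dv_\Sigma\Big(a(|\n\psi|)\frac{\n\psi}{|\n\psi|}\Big)=m-f
\end{equation}
has a solution, obtained by minimising an energy whose integrand is smooth and uniformly convex in $\n\psi$ with bounded Hessian. It is smooth by the De Giorgi-Nash and Schauder theories. We need no estimate that is uniform in $\delta$.

\smallskip
\noindent{\bf Step 2.} \emph{The Jacobian.}
Let $\varrho<1-\delta$ and $x\in\Gamma_\pm$. Write $\n\psi=(\sin\alpha)e$ with $|e|=1$ and $0\le\alpha<\pi/2$, and put $t=\cos\alpha>s$. We claim that
\begin{equation}\label{jac}
\det B_{\pm s}\le\frac{t(1+t)}2 .
\end{equation}
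At $x$, equation \eqref{pde} reads $\tr(Q\n^2\psi)=m-f$. Here $Q$ is symmetric, with eigenvalues
\[
k=1-\eta+\eta\frac\alpha{\sin\alpha}\ \text{ on }e^\perp,\qquad1-\eta+\frac\eta t\ \text{ on }e.
\]
Let $\beta=\alpha\cot\alpha\in[t,1]$. Then $tk=(1-\eta)t+\eta\beta\le\beta$, and so
\[
|t\tr(QA)|=\big|tkH+(1-\beta)\,\eta A(e,e)\big|\le\beta f+(1-\beta)f=f .
\]
Since $s<t$, we get $\tr(QB_{\pm s})\le m$. As $B_{\pm s}\ge0$, the arithmetic-geometric mean inequality gives $\det B_{\pm s}\le1/\det Q$. So \eqref{jac} follows from
\begin{equation}\label{elem}
t\det Q=k^{m-1}\big(\eta+(1-\eta)t\big)\ge\frac2{1+t},
\end{equation}
which we now check. If $n=4$, then $\eta=1$ and
\[
k^2=\Big(\frac\alpha{\sin\alpha}\Big)^2\ge\frac1{\cos^2(\alpha/2)}=\frac2{1+t}.
\]
If $n\ge5$, use $\frac\alpha{\sin\alpha}\ge1+\frac{\alpha^2}6\ge1+\frac{1-t}3$. The function
\[
(m-1)\log\Big(1+\frac{\eta(1-t)}3\Big)+\log\big(\eta+(1-\eta)t\big)+\log\frac{1+t}2
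\]
is concave on $[0,1]$. It vanishes at $t=1$, and at $t=0$ by the choice of $\eta_n$. So it is nonnegative, which proves \eqref{elem}.

\smallskip
\noindent{\bf Step 3.} \emph{Averaging over the radius.}
We have
\[
\frac{t(1+t)}{2s}=\frac{1+s}2+\frac{(t-s)(1+t+s)}{2s}\le\frac{1+s}2+\frac{3(t-s)}{2s}.
\]
Since $s\le\varrho<1$, the second estimate of Lemma \ref{rays} gives
\[
\sum_\pm\int_{\Gamma_\pm}\frac{1+s}2\,d\sigma\le|\Gamma_+\cup\Gamma_-|+\int_{\Gamma_+\cap\Gamma_-}s\,d\sigma\le|\Sigma| .
\]
With the first estimate and \eqref{jac}, we obtain for a.e. $\varrho<1-\delta$
\[
\omega\varrho^{m-1}-|\Sigma|\le3\int_{D_\varrho}\frac{t-s}s\,d\sigma .
\]
Integrate against $\varrho\,d\varrho/(1-\varrho^2)$. At a fixed point of $\Sigma$ this measure is $s\,ds/(t^2-s^2)$, and $\int_0^t\frac{ds}{t+s}=\log2$. Therefore
\[
\int_0^{1-\delta}\big(\omega\varrho^{m-1}-|\Sigma|\big)\frac{\varrho\,d\varrho}{1-\varrho^2}\le3\,|\Sigma|\log2 .
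\]
This inequality no longer involves $\psi$. If $|\Sigma|<\omega$, its left side tends to $+\infty$ as $\delta\to0$. Hence $|\Sigma|\ge\omega$.

The equality case follows from Lemma \ref{rigid}. \qed

\subsection{Proof of Theorem \ref{thm:Lr}}
Let $r=r_n$ and $c(h)=\frac m{nr}(1-h^r)$. We first show that
\begin{equation}\label{onevar}
I(h):=\int_{-1}^1\big(c(h)+sh\big)_+^m\,ds\le\frac1n\qquad\text{for }h\ge0,
\end{equation}
with equality only at $h=1$. Put $h_0=(2n)^{-n/m}<1$. Then
\[
h_0^{1/n}=2nh_0=(2n)^{-1/m},\qquad\frac m{nr}=(2n-1)h_0 .
\]
For $h\le h_0$ we have $c(h)+h<(2n)^{-1/m}$, and so $I(h)<1/n$.

For $h\ge h_0$, consider $\zeta(h)=h^{1/n}-h-c(h)$. It is a combination of four powers of $h$, so it has at most three positive zeros, counted with multiplicity. Now $\zeta(0)<0<\zeta(h_0)$ and $\zeta(1)=\zeta'(1)=0$, which accounts for all three. Hence $\zeta>0$ on $[h_0,\infty)\setminus\{1\}$. Since $I(h)\le(c(h)+h)_+^n/(nh)$, this proves \eqref{onevar}.

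Now let $h=|H|/m$, and rescale $\Sigma$ so that $h^r$ has mean value $1$. We must show that $|\Sigma|\ge\omega$. The Lipschitz function $c(h)$ has mean zero, so there is $\psi\in C^2(\Sigma)$ with $\Delta\psi=m\,c(h)$. The $C^1$ map $(x,s)\mapsto\n\psi+s\nu$ has Jacobian $\det B_s$. By \eqref{contact}, the image of $\{|s|<1,\ B_s\ge0\}$ contains the open unit ball. On this set $\det B_s\le(c(h)+sH/m)_+^m$. Thus
\[
\frac\omega n\le\int_\Sigma I(h)\,d\sigma\le\frac{|\Sigma|}n .
\]
If equality holds, then $h\equiv1$, and $\Sigma$ is a round sphere by Alexandrov's theorem. \qed

\end{document}
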